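\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Complexity of non-injective piecewise contracting interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The itineraries of an injective piecewise contracting interval map with $N$ pieces are known to have an eventually affine complexity, of slope at most $N-1$. We determine what remains true without injectivity. If the branches are monotone, every itinerary has at most $8N^2n$ words of length $n$. This also holds for non-expanding branches, so every orbit of an interval translation map has at most linear complexity. The order $N^2$ is optimal: we construct piecewise affine contractions whose itineraries all have a growth rate of at least $\lfloor (N-3)^2/8\rfloor$. Already with three pieces, the complexity need not be eventually affine.
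\end{abstract}

\section{Introduction}

Let $X$ be a compact interval and let $X_1<\dots<X_N$, with $N\geq2$, be disjoint subintervals covering all but finitely many points of $X$. Suppose that a map $f:X\to X$ satisfies
\[
|f(x)-f(y)|\leq\lambda|x-y|\qquad\forall\,x,y\in X_i,\quad\forall\,i\in\{1,\dots,N\}.
\]
We call $f$ \emph{piecewise contracting} if $\lambda<1$, and \emph{piecewise non-expanding} if $\lambda\leq1$. The intervals $X_i$ are its \emph{pieces}.

If the orbit of $x$ stays in the union of the pieces, its \emph{itinerary} $\theta=\{\theta_t\}_{t\geq0}$ is defined by $f^t(x)\in X_{\theta_t}$. The \emph{complexity function} of $\theta$ is
\[
p(\theta,n):=\#L_n(\theta),\qquad L_n(\theta):=\{\theta_t\dots\theta_{t+n-1}:t\geq0\}.
\]

Catsigeras, Guiraud and Meyroneinc \cite{CGM} studied piecewise contracting maps with the separation property, a strong form of injectivity. They proved that $p(\theta,n)=\alpha n+\beta$ for large $n$, with $\alpha\leq N-1$, and that the slope $N-1$ is attained. Pires \cite{P19} extended this to all injective piecewise contractions, by showing that their non-periodic itineraries eventually code interval exchanges. Both proofs depend on injectivity. For non-injective maps, the attractor has been decomposed into minimal sets \cite{CCG}, and subexponential growth of the number of itineraries has been proved in the piecewise affine case \cite[Lemma 2.3]{G22}, each time under a hypothesis on the orbits of the discontinuities.

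A related question concerns the interval translation maps of Boshernitzan and Kornfeld \cite{BK}, whose branches are translations with possibly overlapping images. Linear complexity is known for the family of Bruin and Troubetzkoy \cite{BT,CN}. To our knowledge, the best general bound so far is polynomial; see \cite[Section 4.2]{LNSV}.

We treat both classes together, replacing injectivity by the following condition.

\begin{definition}{\bf (Monotone branches)}
A piecewise non-expanding map $f$ has \emph{monotone branches} if each restriction $f|_{X_i}$ is non-decreasing or non-increasing.
\end{definition}

Injective maps have monotone branches. In general the images of the pieces may overlap in any way, and we assume nothing about the orbits of the discontinuities. Our examples are \emph{piecewise $\lambda$-affine}. By this we mean that the pieces partition $X$, that $f$ is affine of slope $\lambda$ on each of them, and that $f$ has a non-zero jump at each of the $N-1$ points separating them.

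\begin{theorem}\label{TH}
1) Every itinerary $\theta$ of a piecewise non-expanding map with $N$ pieces and monotone branches satisfies
\begin{equation}\label{UPPER}
p(\theta,n)\leq 8N^2n\qquad\forall\,n\geq1.
\end{equation}

2) For every $N\geq7$ and $\lambda\in(0,1]$, there is a piecewise $\lambda$-affine map with $N$ pieces, all of whose itineraries satisfy
\begin{equation}\label{LOWER}
\liminf_{n\to\infty}\frac{p(\theta,n)}{n}\geq\left\lfloor\frac{(N-3)^2}{8}\right\rfloor.
\end{equation}

3) For every $\lambda\in(0,1]$, there are a piecewise $\lambda$-affine map with three pieces and an orbit avoiding its discontinuities, for which $p(\theta,n+1)-p(\theta,n)$ takes each of the values $2$ and $3$ infinitely often.
\end{theorem}

Thus linear growth survives the loss of injectivity, while the bound $N-1$ and the affine formula do not. By parts 1) and 2), the largest growth rate has order $N^2$, both for contractions and for interval translation maps. Monotonicity cannot be dropped: a contraction with two pieces can otherwise have exponential complexity (Remark \ref{RK}).

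To prove part 1), we first realize any finite portion of an itinerary by a piecewise isometry. We then show that the $\epsilon$-neighbourhood of a single orbit loses a length of less than $2N\epsilon$ through the overlaps of the branches, whatever the value of $\epsilon$. This limits the number of pasts with which the orbit can reach a given interval. The examples of parts 2) and 3) come from a contracting version of the renormalizable translation maps of \cite{BK,BT,B07}.

Section \ref{SUP} contains the proof of part 1), and Section \ref{SEX} the proofs of parts 2) and 3).

\section{Linear complexity of the itineraries}\label{SUP}

\subsection{Preliminary results on piecewise isometries}

\begin{definition}{\bf (Piecewise isometry)}
Let $E=\{e_1<\dots<e_{N-1}\}\subset\R$, let $J_1<\dots<J_N$ be the components of $\R\setminus E$, and let $T_1,\dots,T_N$ be isometries of $\R$. The map $T:\R\setminus E\to\R$ equal to $T_i$ on $J_i$ is a \emph{piecewise isometry} with $N$ pieces. For $B\subset\R$ we write $T(B)$ for $T(B\setminus E)$.
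\end{definition}

In \cite{P19}, an invariant measure provides a monotone change of variable from an injective contraction to an interval exchange. We also use a monotone change of variable, but we adapt it to a finite segment of orbit, which requires no injectivity.

\begin{lemma}\label{MODEL}
Let $\theta$ be an itinerary of a piecewise non-expanding map $f$ with $N$ pieces and monotone branches. For every $M\geq1$, there are a piecewise isometry $T$ with $N$ pieces and points $y_0,\dots,y_M$ such that
\begin{equation}\label{ORBIT}
y_t\in J_{\theta_t}\quad\text{and}\quad y_{t+1}=T(y_t)\qquad\forall\,t\in\{0,\dots,M-1\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\{x_t\}$ be an orbit with itinerary $\theta$, and $S:=\{x_0,\dots,x_{M-1}\}$. Let $\mathcal K$ be the set of bounded components of $\R\setminus S$ whose two endpoints lie in the same piece. We identify $\rho\in[0,1]^{\mathcal K}$ with the function equal to $\rho_K$ on each $K\in\mathcal K$ and to $1$ elsewhere on $\R$. For $K=(x,x')\in\mathcal K$, put
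\[
\Psi(\rho)_K:=\frac{1}{x'-x}\left|\int_{f(x)}^{f(x')}\rho\,\right|.
\]
Since $|f(x')-f(x)|\leq x'-x$, the map $\Psi$ sends $[0,1]^{\mathcal K}$ into itself. It is continuous and order preserving, so the iterates $\Psi^k(0)$ increase to a fixed point $\rho$. Define the non-decreasing function $h(x):=\int_0^x\rho$.

Let $\sigma_i=1$ if $f|_{X_i}$ is non-decreasing, and $\sigma_i=-1$ otherwise. Two consecutive points $x<x'$ of $S\cap X_i$ bound an element of $\mathcal K$, so $\Psi(\rho)=\rho$ gives
\[
h(f(x'))-h(f(x))=\sigma_i\,(h(x')-h(x)).
\]
Hence there is an isometry $T_i$ such that $h\circ f=T_i\circ h$ on $S\cap X_i$.

If $x<x'$ are points of $S$ in different pieces, some component of $\R\setminus S$ between them is not in $\mathcal K$, and therefore $h(x)<h(x')$. We can thus choose $E$ so that $h(S\cap X_i)\subset J_i$ for all $i$. The points $y_t:=h(x_t)$ satisfy \eqref{ORBIT}.
\end{proof}

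\begin{definition}{\bf (Cylinders and atoms)}
For a word $w=w_1\dots w_k$, of length $|w|=k$, let $T_w:=T_{w_k}\circ\dots\circ T_{w_1}$. The \emph{cylinder} and the \emph{atom} of $w$ are
\[
Z_w:=\{y:T^{j-1}(y)\in J_{w_j}\text{ for }1\leq j\leq k\},\qquad A_w:=T_w(Z_w).
\]
For the empty word, $T_w$ is the identity and $Z_w=A_w=\R$.
\end{definition}

Let $V:=\{T_i(e_i),T_{i+1}(e_i):1\leq i<N\}$ and $V_k:=\bigcup_{j=0}^{k-1}T^j(V)$, so that $\#V_k\leq2(N-1)k$.

\begin{lemma}\label{ENDS}
A non-empty atom $A_w$ is an open interval whose finite endpoints belong to $V_{|w|}$.
\end{lemma}

\begin{proof}
We use induction and the identity $A_{wi}=T_i(A_w\cap J_i)$. A finite endpoint of $A_w\cap J_i$ is either an endpoint of $J_i$, which $T_i$ sends into $V$, or an endpoint of $A_w$ lying in $J_i$, which $T_i$ sends into $T(V_{|w|})$.
\end{proof}

\subsection{Overlaps of the branches and complexity}

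In this subsection we fix $M\geq n\geq1$, a piecewise isometry $T$, and points $y_0,\dots,y_M$ satisfying \eqref{ORBIT}. Let $Y_i:=\{y_t:t<M,\ \theta_t=i\}$. For $\epsilon>0$, let $U_i^\epsilon$ be the open $\epsilon$-neighbourhood of $T_i(Y_i)$, and put
\[
R_\epsilon(y):=\max\bigl(\#\{i:y\in U_i^\epsilon\}-1,\ 0\bigr).
\]
The next lemma is a balance of lengths, in the spirit of those used to count the ends of orbits of systems of isometries \cite{Gab}.

\begin{lemma}\label{OVERLAP}
For every $\epsilon>0$ we have $\int_\R R_\epsilon<2N\epsilon$.
\end{lemma}

\begin{proof}
Let $\mu(F)$ be the Lebesgue measure of the $\epsilon$-neighbourhood of a finite set $F$. If $F\neq\emptyset$, then
\[
\mu(F)=2\epsilon+\sum\min(y'-y,2\epsilon),
\]
where the sum runs over the pairs $y<y'$ of consecutive points of $F$. Let $Y:=\{y_0,\dots,y_{M-1}\}$ and $Y':=\{y_1,\dots,y_M\}$. The sets $Y_i$ lie in disjoint intervals. So $\sum_i\mu(Y_i)-\mu(Y)$ is a sum of at most $N-1$ terms of the form $2\epsilon-\min(y'-y,2\epsilon)$, and it is smaller than $2(N-1)\epsilon$. Moreover $\mu(Y)\leq\mu(Y')+2\epsilon$, because $Y\subset Y'\cup\{y_0\}$. As $Y'=\bigcup_iT_i(Y_i)$ and each $T_i$ is an isometry,
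\[
\int R_\epsilon=\sum_i\mu(T_i(Y_i))-\mu(Y')=\sum_i\mu(Y_i)-\mu(Y')<2N\epsilon.\qedhere
\]
\end{proof}

A small displacement of the points $e_i$, with the isometries $T_i$ unchanged, preserves \eqref{ORBIT}. Every point of $V_n$ has the form $T_w(e_i)$ with $|w|\leq n$, and each equation $T_w(e_i)=y_t$ holds for only one value of $e_i$. We may therefore assume that no $y_t$ belongs to $V_n$.

Choose a bounded interval $(a,b)$ containing all the $y_t$, and let
\[
B:=\{a,b\}\cup(V_n\cap(a,b)),\qquad B':=\bigcup_{k=0}^{n-1}T^k(B).
\]
We call \emph{cells} the components of $(a,b)\setminus B$. There are $\#B-1$ of them, and each $y_t$ lies in one. The set $B'$ consists of points of $V_{2n-1}$ and of at most $2n$ other points. Hence
\begin{equation}\label{CELLS}
\sum_{G\text{ cell}}\bigl(1+\#(B'\cap G)\bigr)\leq\#B'\leq2(N-1)(2n-1)+2n\leq(4N-2)n.
\end{equation}
A cell $G$ is \emph{periodic} if $G\subset Z_w$ and $T_w(G)=G$ for some word $w$ with $1\leq|w|<n$. The set of pasts of a cell $G$ is
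\[
W(G):=\{\theta_{t-n}\dots\theta_{t-1}:n\leq t\leq M,\ y_t\in G\}.
\]

\begin{lemma}\label{PASTS}
If the cell $G$ is not periodic, then $\#W(G)\leq2N\bigl(1+\#(B'\cap G)\bigr)$.
\end{lemma}

\begin{proof}
Assume $W(G)\neq\emptyset$, and let $\epsilon$ be the length of $G$. The suffixes of the words of $W(G)$ form a tree. Its root is the empty word, the children of $v$ are the suffixes of the form $iv$, and the leaves are the words of $W(G)$. Let $\mathcal T$ be the set of vertices of length less than $n$, and $d(v)$ the number of children of $v$. Then
\begin{equation}\label{LEAVES}
\#W(G)-1=\sum_{v\in\mathcal T}(d(v)-1).
\end{equation}

For $v\in\mathcal T$, the atom $A_v$ contains some $y_t\in G$, and it has no endpoint in $G$ by Lemma \ref{ENDS}. So $G\subset A_v$, and $G_v:=T_v^{-1}(G)$ is an open interval of length $\epsilon$ contained in $Z_v$. If $iv$ is a child of $v$, there is $s<M$ with $\theta_s=i$ and $y_{s+1}\in G_v$, which implies $G_v\subset U_i^\epsilon$. Thus $R_\epsilon\geq d(v)-1$ on $G_v$, and \eqref{LEAVES} gives
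\begin{equation}\label{INTEGRAL}
\epsilon\,(\#W(G)-1)\leq\int R_\epsilon(y)\,\#\{v\in\mathcal T:y\in G_v\}\,dy.
\end{equation}

We claim that
\begin{equation}\label{MULT}
\#\{v\in\mathcal T:y\in G_v\}\leq1+\#(B'\cap G)\qquad\forall\,y\in\R.
\end{equation}
Let $v_1,\dots,v_k$ be the words of $\mathcal T$ with $y\in G_{v_j}$. Since $y$ belongs to all their cylinders, we can order them so that each is a proper prefix of the next. The intervals $G_{v_j}$ are pairwise different. Indeed, if $v_l=v_jw$ with $j<l$ and $G_{v_l}=G_{v_j}$, then $G=T_{v_j}(G_{v_l})\subset Z_w$ and $T_w(G)=G$, so $G$ would be periodic.

Let $v:=v_k$ and $j<k$. The open intervals $G_{v_j}$ and $G_v$ are different, have the same length and contain $y$. So one endpoint $q_j$ of $G_{v_j}$ lies in $G_v$. It is the left endpoint if $q_j<y$, and the right one otherwise. Hence $q_j$ determines $G_{v_j}$, and $q_1,\dots,q_{k-1}$ are distinct. The point $T_{v_j}(q_j)$ is an endpoint of $G$, so it belongs to $B$. As $q_j\in G_v\subset Z_v$, we get
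\[
T_v(q_j)=T^{|v|-|v_j|}\bigl(T_{v_j}(q_j)\bigr)\in B'\cap G.
\]
Since $T_v$ is injective, $k-1\leq\#(B'\cap G)$, which proves \eqref{MULT}.

By \eqref{INTEGRAL}, \eqref{MULT} and Lemma \ref{OVERLAP}, we have $\#W(G)-1<2N(1+\#(B'\cap G))$. Both sides are integers, and the lemma follows.
\end{proof}

\begin{proof}[Proof of part 1) of Theorem \ref{TH}]
Given $n$, take $M$ so large that every word of $L_n(\theta)$ occurs in $\theta_0\dots\theta_{M-1}$, and apply Lemma \ref{MODEL}. Then $L_n(\theta)$ is the union of the sets $W(G)$.

Suppose that there is a first time $t_0\in\{n,\dots,M\}$ at which $y_{t_0}$ lies in a periodic cell, with associated word $w$. Then $\theta_{t_0}\dots\theta_{M-1}$ is a prefix of $www\dots$. The words $\theta_{t-n}\dots\theta_{t-1}$, with $t\leq M$, take at most $n$ values for $t_0\leq t<t_0+n$, and at most $|w|<n$ values for $t\geq t_0+n$. So the periodic cells together contribute at most $2n$ words. Applying Lemma \ref{PASTS} to the other cells and using \eqref{CELLS}, we obtain
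\[
p(\theta,n)\leq2N(4N-2)n+2n\leq8N^2n.\qedhere
\]
\end{proof}

\begin{remark}\label{RK}
We add some comments on the scope of \eqref{UPPER}.

\noindent{\bf 1.} Cassaigne \cite{C96} proved that $p(\theta,n)=O(n)$ implies that $p(\theta,n+1)-p(\theta,n)$ is bounded. Hence the increments of the complexity remain bounded without injectivity.

\noindent{\bf 2.} If the branches have $k$ turning points in total, cutting the pieces at these points gives $p(\theta,n)\leq8(N+k)^2n$. In particular, the complexity is at most linear for all piecewise contractions with polynomial branches.

\noindent{\bf 3.} Contraction alone gives no subexponential bound. Let $X_1=[-1,0)$, $X_2=[0,1]$, and $f(x)=1+x/2$ on $X_1$. Take a sequence of signs $\{\sigma_t\}_{t\geq1}$ containing every finite word, and let $q_t:=\sigma_t8^{-t}$. Put $q'_t:=q_t$ if $q_t>0$, and $q'_t:=f(q_t)$ otherwise. For $s<t$,
\[
|q'_s-q'_t|\geq\tfrac{7}{16}8^{-s}\qquad\text{and}\qquad|q_{s+1}-q_{t+1}|\leq\tfrac{9}{64}8^{-s}.
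\]
So the rule $f(q'_t):=q_{t+1}$ extends to a $\frac12$-Lipschitz map from $X_2$ to $[-\frac18,\frac18]$. The itinerary $\theta$ of $q_1$ is obtained from the signs by replacing $+$ with $2$ and $-$ with $12$. Therefore $p(\theta,2n)\geq2^n$.
\end{remark}

\section{Existence of piecewise contracting interval maps of large complexity}\label{SEX}

Fix $\lambda\in(0,1]$ and $D\geq2$. Let $\tau$ be the substitution on $\{0,\dots,D\}$ given by
\[
\tau(0)=0D,\qquad\tau(1)=0DD,\qquad\tau(i)=i-1\quad(2\leq i\leq D),
\]
and let $u:=\lim_k\tau^k(0)$ be its fixed point. The prefix $\tau^D(0)=0\,D\,(D-1)\dots1$ contains every letter. It follows that $0$ occurs at least twice in $u$, hence so does each prefix $\tau^k(0)$. Thus every word of $u$ occurs infinitely often.

Both families of examples are deduced from the following statement.

\medskip
\noindent{\bf Assertion A:} There are $0=c_0<c_1<\dots<c_{D+1}=1$ such that, with $I_i:=[c_i,c_{i+1})$, the map $g:[0,1)\to[0,1)$ defined by
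\[
g(x)=1-\lambda(c_1-x)\ \text{ on }I_0,\qquad g(x)=\lambda(x-c_i)\ \text{ on }I_i\quad(1\leq i\leq D)
\]
has the following properties.

\noindent{\bf P1)} $c_D\leq1-c_D<g(0)$ and $g([c_1,1))\subset[0,1-c_D)$.

\noindent{\bf P2)} Every orbit enters $[0,\epsilon)$, for every $\epsilon>0$.

\noindent{\bf P3)} The points $\xi_t:=g^t(0)$ are pairwise distinct, and $\xi_t\in I_{u_t}$ for all $t$.

\noindent{\bf P4)} For all $i\in\{1,\dots,D\}$ and $\epsilon>0$, infinitely many $t$ satisfy $u_{t-1}=i$ and $0<\xi_t<\epsilon$.

\medskip
We derive parts 2) and 3) of Theorem \ref{TH} from Assertion A in Subsections \ref{MANY} and \ref{TWO}, and we prove the assertion in Subsection \ref{RENORM}.

\subsection{Large complexity with many discontinuities}\label{MANY}

By {\bf P4}, the orbit of $0$ returns near each of its own points with $D$ different pasts. We place $m$ cutting points so that, at every large length $n$, all but at most one of them cut through $D$ such pasts.

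\begin{proposition}\label{CUT}
For every $m\geq2$ there are distinct points $z_1,\dots,z_m\in(0,c_1)$ with the following property. Let $\mathcal P$ be the partition of $[0,1)$ into left-closed intervals determined by the $c_i$ and the $z_j$, and let $\omega$ be the coding of $\{\xi_t\}$ by $\mathcal P$. Then $p(\omega,n+1)-p(\omega,n)\geq(m-1)D$ for all large $n$.
\end{proposition}

\begin{proof}
\emph{Choice of the points.} By {\bf P3} and {\bf P4}, there are $k_1<\dots<k_m$ and $\delta_0>0$ such that the intervals $[\xi_{k_j},\xi_{k_j}+\delta_0]$ are pairwise disjoint and contained in $(0,c_1)$. For $r=1,2,\dots$ we define $\delta_r$ and $k_{r+m}$ by induction. At step $r$, put
\[
K:=k_{r+m-1},\qquad C_r:=\{\xi_{k_r},\xi_{k_{r+1}},\dots,\xi_{k_{r+m-1}}\}.
\]

For each $i\in\{1,\dots,D\}$, property {\bf P4} gives an infinite set $\Theta_{r,i}$ of times $t>K$ with $u_{t-1}=i$, along which $\xi_t\to0$, and on which the word $u_{t-K}\dots u_{t+k_r-1}$ is constant. For $-K\leq s\leq k_r$ and $t\in\Theta_{r,i}$, the point $\xi_{t+s}$ is then a fixed increasing affine function of $\xi_t$. So it converges strictly from the right to a limit $\eta_{i,s}$. By right continuity of $g$, we have $g(\eta_{i,s})=\eta_{i,s+1}$ for $s<k_r$. As $\eta_{i,0}=0$, we get $\eta_{i,k_r}=\xi_{k_r}$.

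If $s<k_r$, then $\eta_{i,s}\notin C_r$. Indeed, $\eta_{i,s}=\xi_k$ with $k\geq k_r$ would give $\xi_{k_r}=\xi_{k_r+k-s}$, contrary to {\bf P3}. We can thus choose $\epsilon_r>0$ and remove finitely many elements from each $\Theta_{r,i}$ so that
\begin{equation}\label{FAR}
\operatorname{dist}(\eta_{i,s},C_r)>2\epsilon_r\quad\text{and}\quad|\xi_{t+s}-\eta_{i,s}|<\epsilon_r
\qquad(t\in\Theta_{r,i},\ -K\leq s<k_r).
\end{equation}
Pick $t_{r,i}\in\Theta_{r,i}$ and set
\[
\delta_r:=\min\Bigl\{\epsilon_r,\ \tfrac12\delta_{r-1},\ \min_i\,(\xi_{t_{r,i}+k_r}-\xi_{k_r})\Bigr\}>0.
\]
Finally, let $k_{r+m}:=t+k_r$, with $t\in\Theta_{r,1}$ so large that $0<\xi_{k_{r+m}}-\xi_{k_r}<\delta_r/2$. Then $k_{r+m}>K$, and step $r$ is complete.

The limits $z_r:=\lim_{q\to\infty}\xi_{k_{r+qm}}$ satisfy $z_{r+m}=z_r$ and
\begin{equation}\label{NEAR}
0<z_r-\xi_{k_r}<\delta_r\qquad\forall\,r\geq1.
\end{equation}
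If $1\leq j\leq m$ and $r\equiv j\pmod m$, then $\xi_{k_j}\leq\xi_{k_r}<z_r<\xi_{k_j}+\delta_0$. So $z_1,\dots,z_m$ are distinct points of $(0,c_1)$, and $[\xi_{k_r},z_r)$ lies in the element of $\mathcal P$ with right endpoint $z_r$.

\emph{Counting the extensions.} We say that a word $w$ \emph{splits} at $z_j$ if, in $\omega$, it is followed both by the element of $\mathcal P$ with right endpoint $z_j$ and by some element to the right of $z_j$. A word which splits at $q$ points has at least $q+1$ right extensions. Hence $p(\omega,n+1)-p(\omega,n)$ is at least the number of pairs $(w,z_j)$ such that $|w|=n$ and $w$ splits at $z_j$.

Suppose that
\begin{equation}\label{WINDOW}
k_r<n\leq k_{r+m-1}.
\end{equation}
By \eqref{NEAR} for the indices $r,\dots,r+m-1$, every $z_j$ is within $\epsilon_r$ of $C_r$. By \eqref{FAR}, the word
\[
w_{r,i}:=\omega_{t+k_r-n}\dots\omega_{t+k_r-1}
\]
is therefore independent of $t\in\Theta_{r,i}$. It splits at $z_r$, because $\xi_{t+k_r}\in[\xi_{k_r},z_r)$ for large $t\in\Theta_{r,i}$, while $\xi_{t_{r,i}+k_r}>z_r$. The words $w_{r,1},\dots,w_{r,D}$ are distinct, since the letter of $w_{r,i}$ at position $n-k_r$ is $I_i$.

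For $n>k_{m-1}$, exactly $m-1$ consecutive indices $r$ satisfy \eqref{WINDOW}, and the corresponding points $z_r$ are distinct. This gives $(m-1)D$ pairs.
\end{proof}

It remains to turn the points $z_j$ into true discontinuities. As in \cite{CGM} we do so by inserting intervals, but here only finitely many.

\begin{proof}[Proof of part 2) of Theorem \ref{TH}]
Let $m:=1+\lfloor(N-2)/4\rfloor$ and $D:=N-1-2m$. Then $m,D\geq2$ and $D-2(m-1)\in\{-1,0,1,2\}$. From
\[
(N-3)^2=8(m-1)D+(D-2(m-1))^2
\]
we get $(m-1)D=\lfloor(N-3)^2/8\rfloor$.

Relabel the points of Proposition \ref{CUT} in increasing order. Put $\zeta_j:=g(z_j)\in(g(0),1)$, $\gamma:=g(0)-(1-c_D)>0$, and
\[
\phi(x):=x+\gamma\,\#\{j:\zeta_j\leq x\}\qquad(0\leq x<1).
\]
Note that $\phi$ is the identity on $[0,g(0)]$. Define $f$ on $X:=[0,1+m\gamma]$ by
\[
f(y):=\begin{cases}
g(y)+\gamma\,\#\{j:z_j\leq y\}&\text{if }y<c_1,\\
g(y)&\text{if }c_1\leq y<c_D,\\
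\lambda\bigl(y-c_D-\gamma\,\#\{j:\phi(\zeta_j)\leq y\}\bigr)&\text{if }y\geq c_D.
\end{cases}
\]
This map has slope $\lambda$, with non-zero jumps exactly at $c_1,\dots,c_D$, at the $z_j$ and at the $\phi(\zeta_j)$. So it has $D+2m+1=N$ pieces.

From {\bf P1} we obtain $f\circ\phi=\phi\circ g$. The points of $X$ outside the range of $\phi$ lie in $[c_D,1+m\gamma]$, which $f$ maps into $[0,1-c_D+\gamma]=[0,g(0)]$. Hence $f(X)\subset\phi([0,1))\subset X$. After its first letter, any itinerary $\theta$ of $f$ is thus the itinerary of some point $\phi(x)$. The piece of $f$ containing $f^t(\phi(x))=\phi(g^t(x))$ determines the element of $\mathcal P$ containing $g^t(x)$.

The elements of $\mathcal P$ are left-closed and right-open, and $g$ is continuous and increasing on each. So any given prefix of $\omega$ is shared by the codings of all the points of some interval $[0,\epsilon)$. By {\bf P2}, the coding of $x$ contains every prefix of $\omega$. Therefore $p(\theta,n)\geq p(\omega,n)$, and \eqref{LOWER} follows from Proposition \ref{CUT}.
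\end{proof}

\subsection{Non-affine complexity with two discontinuities}\label{TWO}

Here $D=2$. The sequence $u$ then belongs to the family whose complexity is studied in \cite{CN}. What is new is its realization by a contraction; we include the computation, by the method of bispecial words \cite{C97}, for completeness.

\begin{proof}[Proof of part 3) of Theorem \ref{TH}]
Extend $g$ to $[0,1]$ by continuity at $1$. It is piecewise $\lambda$-affine with three pieces. By {\bf P3}, the itinerary of $0$ is
\[
u=0210220211021022022\dots,
\]
and the orbit of $0$ avoids $c_1$ and $c_2$, since $g$ maps both to $0$. Put $s(n):=p(u,n+1)-p(u,n)$.

Let $e_l(w)$, $e_r(w)$ and $e(w)$ be the numbers of left, right and two-sided extensions of $w$ in $u$. Since every word recurs,
\begin{equation}\label{SECOND}
s(n+1)-s(n)=\sum_{w\in L_n(u)}\bigl(e(w)-e_l(w)-e_r(w)+1\bigr).
\end{equation}
A term vanishes unless $w$ is \emph{bispecial}, that is, $e_l(w),e_r(w)\geq2$.

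The sequence $u=\tau(u)$ is a concatenation of the blocks $\tau(0)=02$, $\tau(1)=022$ and $\tau(2)=1$, which start exactly at the letters $0$ and $1$. This excludes the words $00$, $01$, $12$ and $222$, and consequently $020$, $221$ and $111$. So $p(u,2)=6$ and
\[
L_3(u)=\{021,022,102,110,202,210,211,220\},
\]
which gives $s(2)=2$. This list shows that a bispecial word of length at least $2$ starts with $02$ or $10$ and has left extensions $1,2$. It either ends with $02$ and has right extensions $1,2$, or ends with $21$ and has right extensions $0,1$. Its term in \eqref{SECOND} is $e(w)-3$.

Define $\Phi(v):=\tau(v)$ if $v$ ends with $02$, and $\Phi(v):=\tau(v)02$ if $v$ ends with $21$. Let $w$ be bispecial with $|w|\geq3$, and cut it into blocks.
\begin{itemize}
\item If $w$ ends with $21$, then $w=\tau(v)$, where $|v|\geq2$ and $v$ ends with $2$. The occurrences of $w$ correspond to those of $v$. The letter after $w$ is $1$ if the letter after $v$ is $2$, and is $0$ otherwise.
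\item If $w$ ends with $02$, then $w=\tau(v)02$ with $|v|\geq1$. The occurrences of $w$ correspond to those of $v0$ and $v1$, and the letter after $w$ is respectively $1$ and $2$.
\end{itemize}
In both cases, the letter before $w$ is $1$ if the letter before $v$ is $2$, and is $2$ otherwise. Thus $v$ is bispecial and shorter than $w$. Either $|v|\geq2$ and $w=\Phi(v)$, or $v\in\{2,1\}$ and $w\in\{102,02202\}$. Conversely, if $v$ is bispecial and $|v|\geq2$, the same rules show that $\Phi(v)$ is bispecial and $e(\Phi(v))=e(v)$.

The displayed prefix of $u$ shows that $e(02)=4$. The rules above and $L_3(u)$ show that $102$ and $02202$ are bispecial, with $e(102)=2$ and $e(02202)=3$. With the increasing sequences $a_k:=|\Phi^k(02)|$ and $b_k:=|\Phi^k(102)|$, equality \eqref{SECOND} gives
\begin{equation}\label{SN}
s(n)=2+\#\{k\geq0:a_k<n\}-\#\{k\geq0:b_k<n\}\qquad\forall\,n\geq2.
\end{equation}

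Let $h_k:=|\tau^k(0)|$. From $\tau^2(0)=\tau(0)1$ we get $|\tau^k(1)|=h_{k+2}-h_{k+1}$. Since $\Phi^k(102)=\tau^k(1)\Phi^k(02)$ and $\Phi^2(02)=\tau^3(0)02$, we have for $k\geq2$
\[
b_k=a_k+h_{k+2}-h_{k+1}\qquad\text{and}\qquad a_k=h_{k+1}+a_{k-2}.
\]
Therefore $a_k<b_k=h_{k+2}+a_{k-2}<h_{k+2}+a_{k-1}=a_{k+1}$. By \eqref{SN}, $s(b_k)=3$ and $s(b_k+1)=2$ for all $k\geq2$.
\end{proof}

\subsection{Infinitely renormalizable maps with any slope}\label{RENORM}

For $\lambda=1$, and up to orientation, the induction below is that of \cite{BK,BT} when $D=2$, and of \cite{B07} for larger $D$. To treat contractions we let the slopes vary along the induction.

Given slopes $\nu=(\nu_0,\dots,\nu_D)\in(0,1]^{D+1}$ and positive lengths $\ell=(\ell_0,\dots,\ell_D)$, let $|\ell|:=\sum_i\ell_i$, $c_i:=\sum_{j<i}\ell_j$ and $I_i:=[c_i,c_{i+1})$. Define a map $g_{\ell,\nu}$ of $[0,|\ell|)$ into itself by
\[
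g_{\ell,\nu}(x)=|\ell|-\nu_0(c_1-x)\ \text{ on }I_0,\qquad g_{\ell,\nu}(x)=\nu_i(x-c_i)\ \text{ on }I_i\quad(i\geq1).
\]

\begin{lemma}\label{INDUCE}
Let $\nu':=(\nu_0\nu_D,\ \nu_0\nu_D^2,\ \nu_1,\dots,\nu_{D-1})$, let $\ell'$ be a positive vector, and define $\ell$ by
\begin{equation}\label{LENGTHS}
\ell_0=\ell'_0+\ell'_1,\qquad\ell_i=\ell'_{i+1}\quad(1\leq i<D),\qquad\ell_D=\frac{|\ell'|}{\nu_D}+\nu_0\ell'_1.
\end{equation}
Then every orbit of $g_{\ell,\nu}$ enters $[0,|\ell'|)$, and the first return map to this interval is $g_{\ell',\nu'}$. The points of the piece $I'_i$ of $g_{\ell',\nu'}$ follow the word $\tau(i)$ until their return.
\end{lemma}

\begin{proof}
Write $g=g_{\ell,\nu}$ and note that $c_D=|\ell'|$. On $I_D$ we have $g(x)\leq x-c_D$, which proves the first claim. For $1\leq i<D$ we have $I_i=I'_{i+1}$, and $g=g_{\ell',\nu'}$ on this interval. For $x\in I_0=I'_0\cup I'_1$,
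\[
g(x)=|\ell'|+\frac{|\ell'|}{\nu_D}+\nu_0(x-\ell'_0)\in I_D,\qquad g^2(x)=|\ell'|+\nu_0\nu_D(x-\ell'_0).
\]
If $x\in I'_0$, then $g^2(x)=g_{\ell',\nu'}(x)$. If $x\in I'_1$, then $g^2(x)\in I_D$ and $g^3(x)=\nu_0\nu_D^2(x-\ell'_0)=g_{\ell',\nu'}(x)$.
\end{proof}

\begin{proof}[Proof of Assertion A]
Let $\nu^{(0)}:=(\lambda,\dots,\lambda)$ and $\nu^{(k+1)}:=(\nu^{(k)})'$. Let $M_k$ be the linear map $\ell'\mapsto\ell$ given by \eqref{LENGTHS} with $\nu=\nu^{(k)}$. It satisfies $|M_k\ell'|\geq2|\ell'|$ for non-negative $\ell'$.

For each $K$, start from a multiple $\ell^{(K)}$ of $(1,\dots,1)$ and put $\ell^{(k)}:=M_k\ell^{(k+1)}$ for $k<K$, choosing the multiple so that $|\ell^{(0)}|=1$. A diagonal limit as $K\to\infty$ gives non-negative vectors such that
\[
\ell^{(k)}=M_k\ell^{(k+1)},\qquad|\ell^{(0)}|=1,\qquad|\ell^{(k)}|\leq2^{-k}\qquad\forall\,k\geq0.
\]
By linearity, none of them is zero. They are in fact positive, since
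\[
\ell^{(k)}_D\geq|\ell^{(k+1)}|>0,\qquad\ell_i^{(k)}=\ell_D^{(k+D-i)}\quad(i\geq1),\qquad\ell_0^{(k)}\geq\ell_1^{(k+1)}.
\]

Let $g_k:=g_{\ell^{(k)},\nu^{(k)}}$ and $g:=g_0$. We have $1-c_D=\ell^{(0)}_D\geq|\ell^{(1)}|=c_D$, so $I_D$ is the longest piece. Together with $g(0)\geq1-c_1>1-c_D$, this gives {\bf P1}.

By Lemma \ref{INDUCE}, every orbit of $g$ enters $[0,|\ell^{(k)}|)$, which is {\bf P2}. The first return map to this interval is $g_k$, with return words $\tau^k(i)$. So the itinerary of $0$ under $g$ starts with every $\tau^k(0)$ and equals $u$. The same holds under each $g_k$. Moreover, the return times $|\tau^k(0)|$ of $0$ tend to infinity, so $\xi_t\neq0$ for $t\geq1$.

Let $1\leq i\leq D$ and let $k$ be a positive multiple of $D$. The map sending $j$ to the last letter of $\tau(j)$ permutes $\{1,\dots,D\}$ cyclically, so $\tau^k(i)$ ends with $i$. Since $u$ contains $i$, the orbit of $0$ visits the piece of index $i$ of $g_k$. The time $t$ of its next return satisfies $u_{t-1}=i$ and $0<\xi_t<2^{-k}$. Letting $k\to\infty$ proves {\bf P4}. In particular, the orbit of $0$ is infinite, so its points are distinct. This completes {\bf P3}.
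\end{proof}

\begin{remark}
The bound \eqref{UPPER} concerns one orbit at a time, and it can fail for all the orbits taken together. Take $\lambda=1$ and $D=2$. Then $|\ell^{(k)}|<3|\ell^{(k+1)}|$, so two iterations of $g_k$ suffice to enter $[0,|\ell^{(k+1)}|)$. Hence every orbit of $g$ enters $[0,2^{-k})$ within
\[
n_k:=2\sum_{j<k}|\tau^j(2)|=O(\kappa^k)
\]
steps, where $\kappa<2$ is the largest root of $x^3-x^2-2x+1$, the characteristic polynomial of $\tau$. If $x<x'$ share their first $n_k$ letters, then $x'-x=g^j(x')-g^j(x)<2^{-k}$ for some $j\leq n_k$. So the itineraries of $g$ together contain at least $2^k$ words of length $n_k$, and $2^k/n_k\to\infty$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BK} M. Boshernitzan and I. Kornfeld, Interval translation mappings, Ergodic Theory and Dynamical Systems {\bf 15} (1995) 821--832.

\bibitem{B07} H. Bruin, Renormalization in a class of interval translation maps of $d$ branches, Dynamical Systems {\bf 22} (2007) 11--24.

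\bibitem{BT} H. Bruin and S. Troubetzkoy, The Gauss map on a class of interval translation mappings, Israel Journal of Mathematics {\bf 137} (2003) 125--148.

\bibitem{CCG} A. Calder\'on, E. Catsigeras and P. Guiraud, A spectral decomposition of the attractor of piecewise contracting maps of the interval, Ergodic Theory and Dynamical Systems {\bf 41} (2021); arXiv:1903.08591.

\bibitem{C96} J. Cassaigne, Special factors of sequences with linear subword complexity, in Developments in Language Theory II, World Scientific (1996) 25--34.

\bibitem{C97} J. Cassaigne, Complexit\'e et facteurs sp\'eciaux, Bulletin of the Belgian Mathematical Society {\bf 4} (1997) 67--88.

\bibitem{CN} J. Cassaigne and F. Nicolas, Factor complexity, in Combinatorics, Automata and Number Theory, Cambridge University Press (2010) 163--247.

\bibitem{CGM} E. Catsigeras, P. Guiraud and A. Meyroneinc, Complexity of injective piecewise contracting interval maps, Ergodic Theory and Dynamical Systems {\bf 40} (2020); arXiv:1702.03599.

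\bibitem{Gab} D. Gaboriau, Dynamique des syst\`emes d'isom\'etries: sur les bouts des orbites, Inventiones Mathematicae {\bf 126} (1996) 297--318.

\bibitem{G22} J. P. Gaiv\~ao, Hausdorff dimension of the exceptional set of interval piecewise affine contractions, arXiv:2211.14140.

\bibitem{LNSV} P.-H. Leemann, T. Nagnibeda, A. Skripchenko and G. Veprev, Limits of Rauzy graphs of languages with subexponential complexity, arXiv:2402.15877.

\bibitem{P19} B. Pires, Symbolic dynamics of piecewise contractions, Nonlinearity {\bf 32} (2019); arXiv:1803.01226.

\end{thebibliography}

\end{document}
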